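\documentclass{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{chunk}[theorem]{\hspace*{-1.065ex}\bf}
\numberwithin{equation}{section}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\del}{\partial}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\odd}{\operatorname{odd}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
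\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\pol}{\operatorname{pol}}
\newcommand{\cx}{\operatorname{cx}}
\newcommand{\tcx}{\operatorname{tcx}}
\newcommand{\HH}{\operatorname{H}}

\begin{document}

\title[Even and odd Betti numbers]
{The difference between the even and odd Betti numbers over a complete intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Over a local complete intersection $R$, the even and the odd Betti
  numbers of a module are eventually given by two polynomials. For
  every such ring we determine exactly which polynomials occur as
  their difference. A consequence is that all Betti sequences over $R$
  are eventually polynomial if and only if the quadratic relations of
  the tangent cone generate an ideal of height at least
  $\operatorname{codim} R - 1$. Avramov, Seceleanu, and Yang had
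  established this for homogeneous rings and in codimension at most
  four.
\end{abstract}

\maketitle


\section{Introduction}


Let $R$ be a local complete intersection with residue field $\sk$, and
write its completion as $Q/(f_1, \dots, f_c)$, where $(Q,\fn)$ is a
regular local ring and $f_1, \dots, f_c$ is a regular sequence in
$\fn^2$. By a theorem of Gulliksen \cite{Gu}, the Betti numbers
$\beta_i(M) = \dim_\sk \Tor_i^R(M,\sk)$ of a finitely generated
$R$-module $M$ satisfy
$$
\beta_i(M) = b_{\ev}(i) \text{ for even } i \gg 0
\quad \text{and} \quad
\beta_i(M) = b_{\odd}(i) \text{ for odd } i \gg 0,
$$
where $b_{\ev}$ and $b_{\odd}$ are polynomials of degree less than
$c$. Avramov \cite{Av1} proved that they have the same leading term.
Their difference
$$
\Delta_M = b_{\ev} - b_{\odd}
$$
can nevertheless be nonzero. One is thus led to ask over which
complete intersections every Betti sequence is eventually given by a
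single polynomial.

Hypersurfaces have this property \cite{Ei1}, as do complete
intersections of minimal multiplicity \cite{Av2}. Further progress
involves the quadrics $g_l = f_l + \fn^3$ in the polynomial ring $S =
\gr_\fn(Q)$ and the height $q$ of the ideal they generate.
L.~Avramov, A.~Seceleanu, and Z.~Yang \cite{ASY} proved that $\Delta_M
= 0$ for all $M$ if $q \geq c-1$. They proved the converse when $R$ is
homogeneous or $c \leq 4$; to our knowledge the general case has
remained open. Avramov, Packauskas, and Walker obtained the bound
$\deg \Delta_M \leq c-q-2$. It is reproved in \cite{ASY}, where it is
also shown to be optimal as a function of $c$ and $q$.

In this paper we find all the polynomials $\Delta_M$, for each ring
$R$. The answer is expressed in terms of the projective scheme
$$
X = \Proj S/(g_1, \dots, g_c)
$$
and the shift operator $(Tp)(i) = p(i-1)$. Our main result, Theorem
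\ref{main}, states that a polynomial $\Delta$ has the form $\Delta_M$
if and only if
\begin{equation} \label{intro}
(1+T)^c \Delta = 2\,(1-T)^{\dim R + 1} p,
\end{equation}
where $p$ is a difference of Hilbert polynomials of coherent sheaves
on $X$. There is no restriction on the characteristic, the residue
field, or the singular locus of $R$.

In particular, when $q \leq c-2$, the degree $c-q-2$ is attained over
\emph{every} such ring, by a module annihilated by the square of the
maximal ideal. Hence all Betti sequences over $R$ are eventually
polynomial if and only if $q \geq c-1$. We also obtain the least
common denominator of the Poincar\'e series of $R$-modules. See
Corollaries \ref{degree} and \ref{polynomial}.

The method is adapted from work of Moore, Piepmeyer, Spiroff, and
Walker \cite{MPSW}, who compared the lengths of the even and odd
$\Tor$ modules over a graded isolated complete intersection
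singularity. They begin with the identity of Hilbert series
\begin{equation} \label{ABidentity}
\sum_{j \geq 0} (-1)^j H_{\Tor^R_j(M,N)} = \frac{H_M H_N}{H_R}
\end{equation}
of \cite[Lemma 7]{AB}. They use the Eisenbud operators to express the
discrepancy between even and odd indices through the behavior of a
rational function at $t=1$, and they compute that behavior in the
Grothendieck group of a projective space. Our rings are not graded,
and total Betti numbers do not satisfy \eqref{ABidentity}. We show
that they satisfy it up to an error term divisible by $1-t$, and that
the error terms come from sheaves on $X$, a scheme which may be much
larger than the projectivized tangent cone of $R$. Conversely, every
sheaf on $X$ produces an error term.

We include an example in codimension five where every cyclic module
annihilated by the square of the maximal ideal has $\Delta_M = 0$,
although other modules do not. In Appendix \ref{App} we give a
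negative answer to a related question of H.~Dao \cite{Dao}, on the
growth of $\Tor$ modules that do not have finite length.


\section{The polynomial $\Delta_M$}


In this section we fix notation and explain how $\Delta_M$ is read off
from a generating function. Except in the appendix, we assume the
following:
\begin{equation} \label{assumptions}
\begin{minipage}{.86\textwidth}
\begin{itemize}
\item $(R,\fm,\sk)$ is a noetherian local ring with completion
  $Q/(f_1, \dots, f_c)$, where $(Q,\fn)$ is regular of dimension $n$
  and $f_1, \dots, f_c$ is a regular sequence in $\fn^2$;
\item $d = n-c$ is the dimension of $R$;
\item $S = \gr_\fn(Q) = \sk[x_1, \dots, x_n]$, and $g_l \in S_2$ is
  the class of $f_l$;
\item $A = S/(g_1, \dots, g_c)$ has dimension $n-q$, and $X = \Proj A
  \subseteq \bP^{n-1}$.
\end{itemize}
\end{minipage}
\end{equation}
Some of the $g_l$ may be zero. They span the kernel of $S_2 \to
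\fm^2/\fm^3$, so $A$ depends only on $R$ and maps onto $\gr_\fm(R)$.

All modules over $R$ and $A$ are finitely generated. For an $R$-module
$M$, we regard $\gr M = \bigoplus_j \fm^jM/\fm^{j+1}M$ as a graded
$A$-module, and we write $P_M(t) = \sum_i \beta_i(M)t^i$. The Hilbert
series of a graded vector space $N$ is denoted $H_N(t)$, and $(-)^*$
denotes the $\sk$-dual.

\begin{chunk} \label{pol}
  Expand $F \in \bQ[t, t^{-1}, (1-t^2)^{-1}]$ as a Laurent series at
  $0$. There are unique polynomials $u$ and $v$ such that the
  coefficient of $t^i$ is $u(i) + (-1)^i v(i)$ for $i \gg 0$. Set
  $\pol(F) = u$. The map $\pol$ is $\bQ$-linear, it vanishes on
  Laurent polynomials, and $\pol(tF) = T\pol(F)$. By partial
  fractions, $\pol(F) = 0$ if $F$ has no pole at $t=1$, and $\pol(F)$
  has degree $r-1$ if $F$ has a pole of order $r \geq 1$ there.

  If $N$ is a graded $A$-module, then $\pol(H_N)$ is its Hilbert
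  polynomial $p_N$. If $M$ is an $R$-module, then $(1-t^2)^cP_M(t)$ is
  a polynomial \cite{Gu}, and
  \begin{equation} \label{Delta}
  \Delta_M = 2 \pol\big(P_M(-t)\big).
  \end{equation}
\end{chunk}

\begin{defn}
  Let $\cH$ be the additive group generated by the Hilbert series of
  graded $A$-modules. It is a $\bZ[t,t^{-1}]$-module containing $1$.
\end{defn}

\begin{remark}
  The group $\pol(\cH)$ consists of the differences of Hilbert
  polynomials of coherent sheaves on $X$. It may be identified with
  the image of the Grothendieck group $G(X)$ in $K(\bP^{n-1}) =
  \bZ[t]/(1-t)^n$, and $1-T$ then becomes intersection with a
  hyperplane; compare \cite[\S 4]{MPSW}. The operator $1+T$ preserves
  degrees and doubles leading coefficients. It is therefore
  invertible, and so $p$ determines $\Delta$ in \eqref{intro}.
\end{remark}

Clearly $\Delta_M$ is additive on direct sums. It can also be shifted.

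\begin{lemma} \label{shift}
  If $M$ is an $R$-module of finite length, then there is an
  $R$-module $M^+$ of finite length with $\Delta_{M^+} = -T\Delta_M$.
\end{lemma}

\begin{proof}
  Let $\overline{R}$ be the quotient of $R$ by a system of parameters
  that annihilates $M$. This ring is artinian and Gorenstein, so there
  is an exact sequence $0 \to M \to \overline{R}^{\,r} \to M^+ \to 0$.
  Since $\overline{R}$ has finite projective dimension over $R$, we
  get $\beta_i(M^+) = \beta_{i-1}(M)$ for $i \gg 0$.
\end{proof}


\section{Hilbert series over the Ext algebra}


We now compare Hilbert series of modules over $A$ with those of
modules over the Yoneda algebra $U = \Ext^*_R(\sk,\sk)$. The two
complexes used for this purpose are forms of the
Bernstein--Gelfand--Gelfand correspondence; see \cite{BGG}, and
\cite{BEH} for regular sequences of quadrics. The quadrics $g_l$ are
not assumed to form a regular sequence here.

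\begin{chunk} \label{Sjodin}
  Let $\xi_1, \dots, \xi_n$ be the basis of $U^1 = (\fm/\fm^2)^*$ dual
  to $x_1, \dots, x_n$. We use Sj\"odin's description of $U$
  \cite{Sj}; see also \cite[\S 10.2]{Av3}. There are central,
  algebraically independent elements $\chi_1, \dots, \chi_c \in U^2$,
  the Eisenbud operators, such that $U$ is a free $\sk[\chi_1, \dots,
  \chi_c]$-module on the monomials $\xi_{i_1} \cdots \xi_{i_r}$ with
  $i_1 < \cdots < i_r$. For a suitable choice of the signs of the
  $\chi_l$, one has
  \begin{equation} \label{clifford}
  \sum_{i,j} x_ix_j \otimes \xi_i\xi_j = \sum_{l} g_l \otimes \chi_l
  \quad \text{in } S \otimes_\sk U.
  \end{equation}
  Consequently $U$ is noetherian, $U/(\chi_1, \dots, \chi_c)$ is the
  exterior algebra on $U^1$, and
  \begin{equation} \label{HU}
  H_U(-t) = \frac{(1-t)^n}{(1-t^2)^c} = \frac{(1-t)^d}{(1+t)^c}.
  \end{equation}
\end{chunk}

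\begin{defn} \label{Ldef}
  For a graded $A$-module $N$, let $L(N)$ be the complex of graded
  free left $U$-modules with
  $$
  L(N)_j = U(-j) \otimes_\sk N_j^*
  \quad \text{and} \quad
  \del(u \otimes \lambda) = \sum_i u\xi_i \otimes (\lambda \circ x_i).
  $$
  We have $\del^2 = 0$ by \eqref{clifford}, because each $g_l$
  annihilates $N$.
\end{defn}

We call $N$ \emph{linear} if $\Tor_r^S(N,\sk)$ is concentrated in
degree $r$ for every $r \geq 0$. Note that this is a condition over
the polynomial ring $S$. For any graded $A$-module $N$, the truncation
$N_{\geq j}(j)$ is linear for all $j \gg 0$ \cite[\S 1]{EG}.

\begin{lemma} \label{AtoU}
  If $N$ is a linear graded $A$-module, then $\HH_j(L(N)) = 0$ for $j
  \neq 0$, and the $U$-module $C = \HH_0(L(N))$ satisfies $H_C(-t) =
  H_U(-t)H_N(t)$.
\end{lemma}

\begin{proof}
  Set $L^{(l)} = L(N)/(\chi_1, \dots, \chi_l)L(N)$. Up to signs,
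  $L^{(c)}$ is the graded dual of the Koszul complex of $x_1, \dots,
  x_n$ on $N$. Its homology at the summand $\bigwedge^r U^1 \otimes
  N_j^*$ is thus dual to $\Tor_r^S(N,\sk)_{r+j}$, which is zero for $j
  \neq 0$.

  The element $\chi_l$ acts injectively on $L^{(l-1)}$, with cokernel
  $L^{(l)}$. So if $\HH_j(L^{(l)}) = 0$, then $\chi_l$ acts
  surjectively on $\HH_j(L^{(l-1)})$. As the latter is a graded module
  that is bounded below, it vanishes. Descending induction on $l$
  gives the first assertion. Since $L(N)$ is finite dimensional in
  each internal degree, it follows that
  $$
  H_C(t) = \sum_{j \geq 0} (-1)^j t^j (\dim_\sk N_j) H_U(t) =
  H_U(t)H_N(-t). \qedhere
  $$
\end{proof}

The next lemma goes in the opposite direction.

\begin{lemma} \label{UtoA}
  If $C$ is a finitely generated graded left $U$-module, then $H_C(-t)
  = H_U(-t)h(t)$ for some $h \in \cH$.
\end{lemma}

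\begin{proof}
  The graded dual of $C$ is a right $U$-module. Let $\Lambda$ be the
  exterior algebra over $\sk$ on symbols $y_1, \dots, y_c$, and let
  $\iota_l$ be the contraction dual to $y_l$. Define finitely
  generated graded free $S$-modules
  $$
  Y_m = \bigoplus_{r+j=m} S(-2r-j) \otimes_\sk \Lambda^r \otimes_\sk (C^j)^*.
  $$
  For $w \in \Lambda^r$, set
  \begin{align*}
  \del_1(s \otimes w \otimes \lambda) &=
     (-1)^r \textstyle\sum_i x_is \otimes w \otimes \lambda\xi_i, \\
  \del_2(s \otimes w \otimes \lambda) &=
     \textstyle\sum_l s \otimes (y_l \wedge w) \otimes \lambda\chi_l, \\
  \del_3(s \otimes w \otimes \lambda) &=
     - \textstyle\sum_l g_ls \otimes \iota_l(w) \otimes \lambda.
  \end{align*}
  Each of these is a degree preserving map $Y_m \to Y_{m-1}$. By
  \eqref{clifford} we have $\del_1^2 = \sum_l g_l\chi_l$, whereas
  $\del_2\del_3 + \del_3\del_2 = -\sum_l g_l\chi_l$. The maps $\del_2$
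  and $\del_3$ have square zero, and they anticommute with $\del_1$
  because the $\chi_l$ are central. Hence $\del = \del_1 + \del_2 +
  \del_3$ makes $Y$ into a complex. Left multiplication by $y_l$
  satisfies $\del y_l + y_l \del = -g_l$, so each $\HH_m(Y)$ is a
  graded $A$-module.

  The differential of $Y \otimes_S \sk$ is induced by $\del_2$. Thus
  $Y \otimes_S \sk$ is, after regrading, the graded dual of the Koszul
  complex of $\chi_1, \dots, \chi_c$ on $C$. Its total homology is
  finite dimensional, since $C$ is finitely generated over
  $\sk[\chi_1, \dots, \chi_c]$. Now $Y_m = 0$ for $m \ll 0$, so $Y$ is
  the direct sum of a contractible complex and a minimal complex whose
  $m$th term has rank $\dim_\sk \HH_m(Y \otimes_S \sk)$. Therefore
  only finitely many of the modules $\HH_m(Y)$ are nonzero, and
  $$
  h(t) = \sum_m (-1)^m H_{\HH_m(Y)}(t)
  $$
  belongs to $\cH$. As $Y_m$ is generated in degrees at least $m$, we
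  may compute $h$ from the terms of $Y$. This gives
  $$
  h(t) = \frac{1}{(1-t)^n} \sum_{r,j} (-1)^{r+j} \binom{c}{r}
  (\dim_\sk C^j)\, t^{2r+j} = \frac{(1-t^2)^c}{(1-t)^n} H_C(-t),
  $$
  and the lemma follows from \eqref{HU}.
\end{proof}


\section{The determination of $\Delta_M$}


For an $R$-module $M$, write $E(M)$ for the graded left $U$-module
$\Ext_R^*(M,\sk)$. Its Hilbert series is $P_M(t)$.

\begin{chunk} \label{les}
  Let $0 \to M' \to M \to M'' \to 0$ be an exact sequence of
  $R$-modules. Up to signs, which affect neither kernels nor images,
  the connecting map $E(M') \to E(M'')$ is right multiplication by the
  class of the extension. We take it to be this multiplication. It is
  then $U$-linear of degree one, and if $I \subseteq E(M'')$ is its
  image, the long exact sequence gives
  \begin{equation} \label{additive}
  P_M(t) = P_{M'}(t) + P_{M''}(t) - (1+t^{-1})H_I(t).
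  \end{equation}

  Suppose in addition that $\fm$ annihilates $W = M'$ and $V = M''$.
  There is an isomorphism
  \begin{equation} \label{ext1}
  \Ext^1_R(V,W) \cong U^1 \otimes_\sk \Hom_\sk(V,W) =
  \Hom_\sk(S_1 \otimes_\sk V, W)
  \end{equation}
  that sends the class of $M$ to the map $\fm/\fm^2 \otimes_\sk V \to
  W$ induced by the action of $\fm$ on $M$. The connecting map is
  therefore
  \begin{equation} \label{connecting}
  U \otimes_\sk W^* \to U \otimes_\sk V^*, \qquad
  u \otimes \lambda \mapsto \sum_i u\xi_i \otimes (\lambda \circ x_i).
  \end{equation}
  None of this requires $R$ to contain a field.
\end{chunk}

For the modules $\fm^jM$ with $j \gg 0$, which is the case we need,
the following formula is due to Levin \cite{Le}. We include a proof.

\begin{lemma} \label{levin}
  If $M$ is an $R$-module such that $\gr M$ is linear, then $P_M(-t) =
  H_U(-t)H_{\gr M}(t)$.
\end{lemma}

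\begin{proof}
  Set $N = \gr M$. For each $j \geq 0$ we have a long exact sequence
  $$
  \cdots \to E(N_j) \xrightarrow{\pi_j} E(\fm^jM) \xrightarrow{\rho_j}
  E(\fm^{j+1}M) \xrightarrow{\delta_j} E(N_j) \to \cdots.
  $$
  By naturality, $\delta_j\pi_{j+1}$ is the connecting map of the
  extension $\fm^jM/\fm^{j+2}M$. By \eqref{connecting}, it is the
  differential of $L(N)$.

  We claim that $\rho_j = 0$ for all $j$. Let $\alpha \in
  \Ext^i_R(\fm^jM,\sk)$. Choose a resolution $F$ of $\sk$ by finitely
  generated free modules, and let $Z$ be the module of $i$-cycles of
  $\fm^jM \otimes_R F$. For $s \gg 0$, the Artin--Rees lemma gives
  $$
  Z \cap (\fm^{j+s}M \otimes_R F_i) \subseteq \fm Z,
  $$
  and $\fm Z$ consists of boundaries. So $\Tor_i^R(\fm^{j+s}M,\sk) \to
  \Tor_i^R(\fm^jM,\sk)$ is zero, and dually $\alpha$ restricts to zero
  on $\fm^{j+s}M$.

  Take the least $s$ for which this restriction is zero, and suppose
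  that $s \geq 2$. Put $r = j+s-1$, and let $\alpha' \neq 0$ be the
  restriction of $\alpha$ to $\fm^rM$. Since $\rho_r(\alpha') = 0$, we
  have $\alpha' = \pi_r(w)$ for some $w$. Since $\alpha'$ lies in the
  image of $\rho_{r-1}$, we have $\delta_{r-1}\pi_r(w) = 0$. Thus $w$
  is a cycle in $L(N)_r$ with $r \geq 1$, and Lemma \ref{AtoU} shows
  that it lies in the image of $\delta_r\pi_{r+1}$. But $\pi_r\delta_r
  = 0$, so $\alpha' = 0$. This contradiction proves the claim.

  In particular $\pi_0$ and $\pi_1$ are surjective, whence $E(M) \cong
  \HH_0(L(N))$. Now apply Lemma \ref{AtoU} once more.
\end{proof}

We can now prove the substitute for \eqref{ABidentity}.

\begin{prop} \label{identity}
  Under the assumptions in \eqref{assumptions}, for every $R$-module
  $M$ there is an element $h \in \cH$ such that
  $$
  (1+t)^c P_M(-t) = (1-t)^d H_{\gr M}(t) + (1-t)^{d+1} h(t).
  $$
\end{prop}

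\begin{proof}
  Set $N = \gr M$, and choose $j$ so that $N' = N_{\geq j}(j) =
  \gr(\fm^jM)$ is linear. Apply \eqref{additive} to the sequences $0
  \to \fm^{r+1}M \to \fm^rM \to N_r \to 0$ for $0 \leq r < j$. We
  obtain
  $$
  P_M(t) = P_{\fm^jM}(t) + \sum_{r<j} (\dim_\sk N_r) H_U(t) -
  (1+t^{-1})H_I(t),
  $$
  where $I$ is a graded submodule of $\bigoplus_{r<j} E(N_r)$. As $U$
  is noetherian, $I$ is finitely generated. Lemmas \ref{levin} and
  \ref{UtoA} then yield
  $$
  \frac{P_M(-t)}{H_U(-t)} \equiv H_{N'}(t) + \sum_{r<j} \dim_\sk N_r
  \pmod{(1-t)\cH}.
  $$
  The series $H_N(t) = t^jH_{N'}(t) + \sum_{r<j} (\dim_\sk N_r) t^r$
  is congruent to the same expression. The result follows from
  \eqref{HU}.
\end{proof}

The next proposition supplies modules with a prescribed error term. A
graded $A$-module need not be a module over $\gr_\fm(R)$. However, any
two consecutive components of it can be assembled into an $R$-module,
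and for a linear module the first two suffice.

\begin{prop} \label{construction}
  Let $N$ be a linear graded $A$-module, and let $0 \to N_1 \to M \to
  N_0 \to 0$ be the extension of $R$-modules that corresponds under
  \eqref{ext1} to the multiplication map $S_1 \otimes_\sk N_0 \to
  N_1$. Then $\fm^2M = 0$ and
  \begin{equation} \label{PMN}
  P_M(t) = \frac{(1+t)^d}{t(1-t)^c} \Big( (1+t)H_N(-t) - \dim_\sk N_0
  + t \dim_\sk N_1 \Big).
  \end{equation}
  In particular,
  \begin{equation} \label{DMN}
  (1+T)^c \Delta_M = -2\,T^{-1}(1-T)^{d+1} p_N.
  \end{equation}
\end{prop}

\begin{proof}
  Write $a = \dim_\sk N_0$ and $b = \dim_\sk N_1$. The connecting map
  \eqref{connecting} is the differential $L(N)_1 \to L(N)_0$. By Lemma
  \ref{AtoU}, its image has Hilbert series $H_U(t)(a - H_N(-t))$.
  Hence \eqref{additive} reads
  $$
  P_M(t) = H_U(t)\Big(a + b - (1+t^{-1})\big(a - H_N(-t)\big)\Big),
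  $$
  which is \eqref{PMN}. It follows that $(1+t)^cP_M(-t)$ differs from
  $-t^{-1}(1-t)^{d+1}H_N(t)$ by a Laurent polynomial. Applying $\pol$
  and using \eqref{Delta} gives \eqref{DMN}.
\end{proof}

We come to our main result.

\begin{theorem} \label{main}
  Under the assumptions in \eqref{assumptions}, the following
  conditions on a polynomial $\Delta$ with rational coefficients are
  equivalent.
  \begin{enumerate}
  \item $\Delta = \Delta_M$ for some finitely generated $R$-module $M$.
  \item $\Delta = \Delta_M$ for some $R$-module $M$ of finite length.
  \item $(1+T)^c\Delta = 2(1-T)^{d+1}p$, where $p$ is a difference of
    Hilbert polynomials of coherent sheaves on $X$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  It is clear that (2) implies (1).

  Assume (1). Since $\dim \gr M \leq d$, the series $(1-t)^dH_{\gr
  M}(t)$ is a polynomial. Applying $\pol$ to Proposition
  \ref{identity} therefore gives (3), with $p = \pol(h)$.

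  Assume (3), and write $p = p_N - p_{N'}$ for graded $A$-modules $N$
  and $N'$. For every $j \gg 0$, the module $N_{\geq j}(j)$ is linear
  and has Hilbert polynomial $T^{-j}p_N$. Proposition
  \ref{construction} provides a module $M$ of finite length with
  $$
  (1+T)^c\Delta_M = -2\,T^{-j-1}(1-T)^{d+1}p_N.
  $$
  After $j+1$ applications of Lemma \ref{shift}, we arrive at a module
  $M_1$ of finite length with
  $$
  (1+T)^c\Delta_{M_1} = (-1)^j\, 2\,(1-T)^{d+1}p_N.
  $$
  Take $j$ even. Carry out the same construction for $N'$ with an odd
  value of $j$, and call the resulting module $M_2$. Then
  $(1+T)^c\Delta_{M_1 \oplus M_2} = 2(1-T)^{d+1}p$. As $1+T$ is
  invertible, $\Delta = \Delta_{M_1 \oplus M_2}$.
\end{proof}

\begin{corollary} \label{degree}
  Under the assumptions in \eqref{assumptions}, suppose $q \leq c-2$.
  Then $\deg \Delta_M \leq c-q-2$ for every $R$-module $M$, and each
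  degree from $0$ to $c-q-2$ is attained by a nonzero $\Delta_M$ with
  $\fm^2M = 0$. The coefficients of $i^{c-q-2}$ in the polynomials
  $\Delta_M(i)$ form the group
  $$
  \frac{e}{2^{c-1}(c-q-2)!}\, \bZ,
  $$
  where $e$ is the greatest common divisor of the degrees of the
  irreducible components of $X_{\mathrm{red}}$ of maximal dimension.
\end{corollary}

\begin{proof}
  We have $\dim X - (d+1) = c-q-2$. If $p$ has leading term $a\,
  i^r/r!$ with $r \geq d+1$, then the solution $\Delta$ of
  \eqref{intro} has leading term
  $$
  \frac{a}{2^{c-1}(r-d-1)!}\, i^{r-d-1},
  $$
  and if $\deg p \leq d$, then $\Delta = 0$. Every $p \in \pol(\cH)$
  has degree at most $\dim X$, and the coefficients of $i^{\dim
  X}/(\dim X)!$ in these polynomials form the group $e\bZ$. The upper
  bound and the last assertion now follow from Theorem \ref{main}.

  For $d+1 \leq r \leq \dim X$, take a high truncation of a graded
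  quotient of $A$ of dimension $r+1$. Proposition \ref{construction}
  turns it into a module $M$ with $\fm^2M = 0$ and $\deg \Delta_M =
  r-d-1$.
\end{proof}

\begin{corollary} \label{polynomial}
  Under the assumptions in \eqref{assumptions}, the least common
  denominator of the Poincar\'e series of all finitely generated
  $R$-modules is
  $$
  (1-t)^c(1+t)^{\max\{c-q-1,\,0\}}.
  $$
  Moreover, the following conditions are equivalent.
  \begin{enumerate}
  \item The Betti sequence of every finitely generated $R$-module is
    eventually polynomial.
  \item The Betti sequence of every finitely generated $R$-module
    annihilated by $\fm^2$ is eventually polynomial.
  \item $q \geq c-1$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  If $q \geq c-1$, then $\dim X \leq d$, so every $\Delta_M$ vanishes
  by Theorem \ref{main}. Thus (3) implies (1), which implies (2).
  Corollary \ref{degree} shows that (2) implies (3).

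  Every $P_M(t)$ has a denominator dividing $(1-t^2)^c$, and
  $P_\sk(t)$ has a pole of order $c$ at $t=1$. By paragraph \ref{pol},
  the pole of $P_M(t)$ at $t=-1$ has order $\deg \Delta_M + 1$ if
  $\Delta_M \neq 0$, and there is no pole otherwise. This gives the
  denominator.
\end{proof}

\begin{example}
  Let $R = \sk[x,y]/(x^3,y^3)$, so that $X = \bP^1$. Taking $N = S$ in
  Proposition \ref{construction} gives $M = R/\fm^2$ and $\Delta_M =
  -\frac12$. This agrees with the familiar Betti numbers of this
  module, which are $\frac32 i + 1$ for even $i$ and $\frac32 i +
  \frac32$ for odd $i$.
\end{example}

The last example shows that one cannot restrict to cyclic modules in
condition (2) of Corollary \ref{polynomial}, already in codimension
five.

\begin{example} \label{pfaffian}
  Let $g_1, \dots, g_5$ be the $4 \times 4$ Pfaffians of a generic
  alternating $5 \times 5$ matrix $(x_{ij})$, and set
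  $$
  R = \sk[\![x_{ij}, z_1, \dots, z_5]\!]/(g_1 + z_1^3, \dots, g_5 + z_5^3).
  $$
  This is a complete intersection of codimension $5$. The ideal $\fp =
  (g_1, \dots, g_5)$ of $S$ is prime of height $3$, and $X$ is a cone
  over the Grassmannian of lines in $\bP^4$, which has degree $5$. By
  Corollary \ref{degree}, the polynomials $\Delta_M$ are exactly the
  constants in $\frac{5}{16}\bZ$.

  Now let $M \neq 0$ be cyclic with $\fm^2M = 0$, and put $W = \fm M$.
  Let $s$ be the dimension of the kernel of $S_1 \to W$, and let $r$
  be the dimension of the span of the $g_l$ modulo the linear forms in
  that kernel. After linear changes of the $x$'s, $g$'s, and $\chi$'s,
  the subspace $W^* \subseteq U^1$ is spanned by the last $n-s$ of the
  $\xi$'s, and $g_l$ vanishes on $W^*$ for $l > r$. By
  \eqref{clifford}, the subalgebra of $U$ generated by $W^*$ is then
  free over $\sk[\chi_1, \dots, \chi_r]$ on the squarefree monomials
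  in those $\xi$'s. Paragraph \ref{Sjodin} shows that $U$ is a free
  right module over this subalgebra, and that
  $$
  H_{U/UW^*}(t) = \frac{(1+t)^s}{(1-t^2)^{5-r}}.
  $$
  By \eqref{additive} with $I = UW^*$, the series $P_M(t)$ has a pole
  at $t=-1$ only if $r+s \leq 3$. In that case $\fp$ would lie in a
  proper homogeneous ideal $J$ with at most three generators. A
  minimal prime of $J$ would have height at most $3$ and so equal
  $\fp$, forcing $J = \fp$. This is impossible, as $\fp$ needs five
  generators. Hence $\Delta_M = 0$.
\end{example}


\appendix
\section{A question of Dao} \label{App}


For modules $M$ and $N$ over a local ring $R$, let $\cx(M,N)$ be the
least integer $r \geq 0$ such that the minimal number of generators of
$\Ext^i_R(M,N)$ is $O(i^{r-1})$, and define $\tcx(M,N)$ in the same
way using $\Tor_i^R(M,N)$. Dao \cite[\S 5]{Dao} proved that these
numbers agree over a complete intersection if $\Tor_i^R(M,N)$ has
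finite length for $i \gg 0$, and he left open whether they always
agree. We show that they need not.

Like the modules of Proposition \ref{construction}, the example is the
cone of a cohomology class; compare \cite{AI}. Banded matrices of the
kind that appear below are familiar from Katzman's work on local
cohomology \cite{Ka}, and a difference between $\Ext$ and $\Tor$ with
respect to regularity was found in \cite{CGN}.

\begin{prop}
  For every integer $e \geq 3$, there are a local complete
  intersection $R$ of codimension two and finitely generated
  $R$-modules $M$ and $N$ with $\cx(M,N) = 2$ and $\tcx(M,N) = e$.
\end{prop}

\begin{proof}
  Let $\sk$ be a field, and set
  $$
  D = \sk[\![a_0, \dots, a_e]\!], \qquad
  B = \sk[z_1,z_2]/(z_1^2,z_2^2), \qquad
  R = D \otimes_\sk B.
  $$
  Let $N = R/(z_1,z_2) = D$. Tensoring the minimal $B$-free resolution
  of $\sk$ with $D$ gives an $R$-free resolution $F$ of $N$ for which
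  $F \otimes_R N$ has zero differential. Thus $\Ext_R^*(N,N) = D
  \otimes_\sk \Ext^*_B(\sk,\sk)$. By paragraph \ref{Sjodin}, this is a
  free $D[\chi_1,\chi_2]$-module on generators of degrees $0,1,1,2$.

  Represent the class $\zeta = \sum_{j=0}^e a_j\chi_1^j\chi_2^{e-j}$
  by a chain map $F \to F[2e]$, and let $G$ be its cone. Fix $s$ such
  that $\HH_i(G) = 0$ for all $i > s$, and let $M$ be the cokernel of
  $G_{s+1} \to G_s$. For $i \geq 1$ we have
  $$
  \Ext_R^i(M,N) = \HH^{i+s}(\Hom_R(G,N))
  \quad \text{and} \quad
  \Tor^R_i(M,N) = \HH_{i+s}(G \otimes_R N).
  $$

  Let $\tau_m \colon D^{m+1} \to D^{m+e+1}$ be multiplication by
  $\zeta$ on binary forms of degree $m$ in $\chi_1, \chi_2$. In high
  degrees, $\Hom_R(G,N)$ is a direct sum of the two-term complexes
  $\tau_m$, and $G \otimes_R N$ is its $D$-dual. Each $\tau_m$ is
  injective. So for $i \gg 0$, the module $\Ext^i_R(M,N)$ is a direct
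  sum of two cokernels of maps $\tau_m$, while $\Tor_i^R(M,N)$ is a
  direct sum of two cokernels and two kernels of transposes of such
  maps. In every case $m - i/2$ is bounded. The entries of $\tau_m$
  lie in the maximal ideal of $D$, so the cokernels of $\tau_m$ and of
  its transpose need $m+e+1$ and $m+1$ generators, respectively. In
  particular, $\cx(M,N) = 2$.

  Over a field, multiplication by a nonzero binary form is injective.
  Hence the ideal of maximal minors of $\tau_m$ is primary to the
  maximal ideal of $D$, and it has the generic grade $e+1$. The
  Buchsbaum--Rim complex of the transpose of $\tau_m$ is therefore
  acyclic \cite[Theorem A2.10]{Ei2}, and it is minimal. It follows
  that the kernel of the transpose needs exactly
  $$
  \binom{m+e+1}{m+2} = \binom{m+e+1}{e-1}
  $$
  generators. This is a polynomial of degree $e-1$ in $m$, so
  $\tcx(M,N) = e$.
\end{proof}


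\end{document}
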